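\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}_0}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\plac}{\mathsf{plac}}
\newcommand{\hypo}{\mathsf{hypo}}
\newcommand{\sylv}{\mathsf{sylv}}
\newcommand{\baxt}{\mathsf{baxt}}
\DeclareMathOperator{\std}{std}

\begin{document}

\title[Identities and bases in monoids of lattice congruences]{Identities and bases in monoids defined by lattice congruences of the weak order}
\author{Claude}
\date{Autonomous unpublished manuscript}

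\begin{abstract}
The sylvester and Baxter monoids are known to be finitely based, and to embed into direct powers of their rank $2$ versions. We extend the first result to every monoid defined by a lattice congruence of the weak order, and more generally to every monoid defined by letting two adjacent letters commute once enough letters occur on each side of them. For all these monoids we characterize the identities, give an explicit finite basis and compute the axiomatic rank. We extend the second result to a family indexed by Young diagrams, and prove that exactly $\binom n2$ factors are needed in rank $n$. We also show that such embeddings do not exist for all lattice congruences, and that the usual axioms for plactic-like monoids do not imply a finite basis.
\end{abstract}

\maketitle

\section{Introduction}

The finite basis problem asks whether the identities of a monoid all follow from finitely many of them (see \cite{Vol01}). When they do, one would like to know how many variables a basis needs, and how quickly a given identity can be checked. For the plactic monoid $\plac$, the answers depend on the rank. Each $\plac_n$ satisfies a non-trivial identity \cite{JK21}, but different ranks generate different varieties \cite{Air23}. The monoid $\plac_2$ has the same identities as the bicyclic monoid \cite{DJK18,JK21}, which has no finite basis \cite{Shn89}.

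The hypoplactic monoid $\hypo$ \cite{Nov00}, the sylvester monoid $\sylv$ \cite{HNT05}, its dual $\sylv^{\#}$ and the Baxter monoid $\baxt$ \cite{Gir12} behave differently. Cain, Malheiro and Ribeiro \cite{CMR22,CMR23} embedded each of them, in rank $n$, into a product of $\binom n2$ copies of its rank $2$ version. They went on to describe the identities, to give finite bases, and to show that the axiomatic ranks are $4$, $4$, $4$ and $6$. Bases for the sylvester and Baxter monoids were found independently in \cite{CJKM22} and \cite{HZ21}, which also treat the stalactic and taiga monoids. Aird and Ribeiro then handled meets and joins of the stalactic and taiga congruences \cite{AR23a}, and the members of three finite lattices of varieties generated by such monoids \cite{AR23b}. These papers treat finitely many varieties, one at a time.

The hypoplactic, sylvester and Baxter congruences are lattice congruences of the weak order. Reading \cite{Rea05} constructed infinitely many Hopf algebras from such congruences. Further examples are the $k$-twist congruences \cite{Pil18}, the $k$-recoil congruences \cite{NRT11} and the congruence of generic rectangulations \cite{Rea12}. To our knowledge, the identities of the corresponding monoids have not been studied.

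This paper treats all of them at once. We work with a class of \emph{swap monoids}, which contains every monoid defined by a lattice congruence, as well as the stalactic and taiga monoids. For every swap monoid, we characterize the identities and show that they are determined by the submonoids generated by two letters (Theorem~\ref{thm:identities}). We then give a finite basis (Theorem~\ref{thm:basis}) and a formula for the axiomatic rank (Theorem~\ref{thm:rank}). The resulting varieties form an infinite distributive lattice containing those of \cite{AR23b}, and their identities can be checked in linear time.

The embedding method of \cite{CMR23} cannot give these results: there is a lattice congruence whose monoid generates the Baxter variety, but embeds into no direct power of any of its finite-rank versions (Theorem~\ref{thm:noembedding}). We determine exactly for which of Reading's congruences the maps of \cite{CMR22,CMR23} do give an embedding. Leaving aside the free and free commutative monoids, we prove that $\binom n2$ factors are then necessary, whatever maps are used (Theorem~\ref{thm:embedding}). This lower bound appears to be new even for $\hypo$, $\sylv$ and $\baxt$. Finally, the finite basis theorem does not extend to all congruences compatible with standardization and with restriction to intervals (Theorem~\ref{thm:nfb}).

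\section{Preliminaries and notation}

We first fix notation for words and identities, and then introduce the monoids to be studied.

\subsection{Words, identities and bases}

Identities and varieties are those of monoids, so a variable may be replaced by the empty word $\varepsilon$. The \emph{axiomatic rank} of a variety is the least $k$ such that it has a basis of identities with at most $k$ variables each.

We write $|u|_a$ for the number of occurrences of the letter $a$ in $u$. These numbers form the \emph{content} of $u$, and an identity is \emph{balanced} if its sides have the same content. A letter is \emph{simple} in $u$ if it occurs exactly once. For a set $I$ of letters, $u|_I$ is obtained from $u$ by deleting the letters outside $I$, and $|u|_I$ is its length. Subwords are scattered, while factors are contiguous.

The $k$-th \emph{occurrence} of $a$ in $u$, counted from the left, is denoted by $(a,k)$. Its \emph{type} is $\tau=(i,j)\in\N^2$, where $i$ and $j$ count the occurrences of $a$ before and after it. The \emph{weight} of this type is $|\tau|=i+j$. Types, and pairs of types, are ordered componentwise, and we write $0$ for the type $(0,0)$.

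Words $u,v$ of the same content have the same occurrences, with the same types. A pair of occurrences is \emph{unstable} if it appears in opposite orders in $u$ and $v$; the two letters are then distinct. A \emph{swap} is a pair of words $(p\,ab\,s,\ p\,ba\,s)$, where $a\neq b$ are letters. It exchanges one pair of occurrences and preserves the order of all other pairs. If $u\ne v$, then some unstable pair is adjacent in $u$. Repeatedly exchanging such a pair leads from $u$ to $v$, exchanging each unstable pair once and no other pair. We call this a \emph{sorting sequence}. It is a standard device in finite basis proofs; see in particular \cite{Sap15}.

Let $\A=\{1<2<\cdots\}$ and $\A_n=\{1<\dots<n\}$. For $u\in\A^*$, number the occurrences $(a,k)$ of $u$ in lexicographic order, and call these numbers their \emph{values}. Replacing each occurrence by its value gives a permutation $\std(u)$. A congruence $\equiv$ on $\A^*$ is \emph{compatible with standardization} if $u\equiv v$ holds exactly when $u,v$ have the same content and $\std(u)\equiv\std(v)$. It is \emph{compatible with restriction} if $u\equiv v$ implies $u|_I\equiv v|_I$ for every interval $I$. These are the conditions of Hivert and Nzeutchap under which a congruence yields a Hopf algebra (see \cite{Gir12,Pri13}).

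\subsection{Swap monoids}

Fix an alphabet with at least two letters. A symmetric set $\Rel$ of swaps is \emph{monotone} if
\[
(p\,ab\,s,\ p\,ba\,s)\in\Rel\quad\Longrightarrow\quad(p'ab\,s',\ p'ba\,s')\in\Rel
\]
whenever $|p'|_c\ge|p|_c$ and $|s'|_c\ge|s|_c$ for all letters $c$. A \emph{swap monoid} is a monoid presented by a monotone set of swaps. Since $\Rel$ is closed under multiplication, two words represent the same element exactly when they are joined by a chain of swaps in $\Rel$.

\begin{example}\label{ex:swap}
Consider the following conditions on a swap $(p\,ac\,s,\ p\,ca\,s)$ over $\A$, with $a<c$.
\begin{enumerate}
\item The word $s$ contains a letter of $[a,c)$. This defines $\sylv$.
\item The word $p$ contains a letter of $(a,c]$. This defines $\sylv^{\#}$.
\item The word $s$ contains $a$ or $c$. This defines the stalactic monoid.
\item The word $s$ contains a letter of $[a,c]$. This defines the taiga monoid.
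\end{enumerate}
Requiring both (1) and (2) defines $\baxt$, and requiring at least one of them defines $\hypo$. Combining (3) with its dual in the same two ways defines the meet- and join-stalactic monoids of \cite{AR23a}. All these are swap monoids.
\end{example}

The words over $\A$ of a fixed content form a lattice under the \emph{weak order}, whose covers are the pairs $p\,ac\,s<p\,ca\,s$ with $a<c$. Standardization identifies it with an interval of the weak order on permutations \cite{BB94}. By a \emph{lattice congruence} on $\A^*$ we mean a monoid congruence that preserves content and restricts to a congruence of each of these lattices.

\begin{proposition}\label{prop:lattice}
The swaps contained in a lattice congruence $\equiv$ form a monotone set which generates $\equiv$. Hence $\A^*/{\equiv}$ is a swap monoid.
\end{proposition}

\begin{proof}
If $u\equiv v$, then all words in the intervals $[u\wedge v,u]$ and $[u\wedge v,v]$ are congruent. So $\equiv$ is generated by the swaps it contains.

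Take two swaps at disjoint positions of a word. The four words obtained by performing neither, one or both of them form a sublattice, which is a square. A lattice congruence that contains one side of a square contains the opposite side. Hence $p\,ab\,s\equiv p\,ba\,s$ remains true when two adjacent letters of $p$ or of $s$ are exchanged, and so when $p$ and $s$ are rearranged arbitrarily. It also remains true after multiplication on either side. This is monotonicity.
\end{proof}

For permutations, invariance under rearranging $p$ and $s$ is the `square axiom' of \cite{MPSSW09}.

\subsection{Arc monoids}

The \emph{arc} of a swap $(p\,ac\,s,\ p\,ca\,s)$ with $a<c$, and of its reverse, is the word
\begin{equation}\label{eq:arc}
\sR^{|s|_a}\Big(\prod_{b=a+1}^{c-1}\sL^{|p|_b}\sR^{|s|_b}\Big)\sL^{|p|_c}.
\end{equation}
It lists, by increasing value, the occurrences whose values lie strictly between those of the exchanged occurrences, and records whether each is on the left or on the right. For permutations, this encodes the arcs of Reading \cite{Rea15}.

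Throughout, $K\subseteq\{\sL,\sR\}^*$ is a language closed under taking subwords. A swap is \emph{legal} if its arc is not in $K$. The legal swaps form a monotone set. Let $\equiv_K$ be the congruence they generate, let $M(K)=\A^*/{\equiv_K}$, and let $M_n(K)$ be the submonoid generated by $\A_n$. We call these \emph{arc monoids}.

\begin{lemma}\label{lem:convex}
If $u\equiv_K v$, then every sorting sequence from $u$ to $v$ consists of legal swaps. In particular, the two sides of a swap are congruent only if it is legal.
\end{lemma}

\begin{proof}
By induction, it suffices to treat the first swap. Suppose it exchanges the values $\alpha<\gamma$ and has arc $w\in K$. Cut $u$ between these two occurrences. Let $X$ and $Y$ be the sets of occurrences with value in $[\alpha,\gamma]$ to the left and to the right of the cut.

Consider any word in which all of $X$ precedes all of $Y$. A swap destroying this property exchanges an element of $X$ with an element of $Y$, with the rest of $X$ on its left and the rest of $Y$ on its right. Its arc is therefore a factor of $w$, and it is not legal. Hence $X$ precedes $Y$ in $v$. This is a contradiction, since $\alpha,\gamma$ form an unstable pair.
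\end{proof}

The next proposition is essentially Reading's description of translational and insertional families \cite{Rea05}, stated for words.

\begin{proposition}\label{prop:arc}
The lattice congruences on $\A^*$ that are compatible with standardization and restriction are exactly the congruences $\equiv_K$.
\end{proposition}

\begin{proof}
Let $\Rel$ be the monotone set of swaps contained in such a congruence. A swap is in $\Rel$ if and only if its standardization is. A swap of permutations exchanging $a<c$ is in $\Rel$ if and only if its restriction to $[a,c]$ is. This restriction is determined by the arc, up to shifting the letters and rearranging each side. So membership in $\Rel$ depends only on the arc. By monotonicity, the arcs of the swaps outside $\Rel$ form a language closed under subwords.

Conversely, standardization preserves arcs and sorting sequences, so $\equiv_K$ is compatible with it by Lemma~\ref{lem:convex}. Restricting a swap to an interval gives an equality or a swap with the same arc. Finally, on permutations, the swaps whose arcs lie outside a set closed under subarcs generate a congruence of the weak order \cite[Theorem~4.4 and Corollary~4.5]{Rea15}. This applies because $K$ is closed under factors.
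\end{proof}

A \emph{diagram} is a downward closed subset $D$ of $\N^2$, that is, a possibly infinite Young diagram. It is \emph{proper} if $D\neq\N^2$, and its \emph{corners} are the minimal elements of $\N^2\setminus D$. Put
\[
D(K)=\{(l,r):\sR^r\sL^l\in K\},\qquad K_D=\{w:(|w|_{\sL},|w|_{\sR})\in D\}.
\]
Then $D(K)$ is a diagram and $D(K_D)=D$. We abbreviate $M_n(K_D)$ to $M_n(D)$. For $K_D$, the swap $(p\,ac\,s,\ p\,ca\,s)$ with $a<c$ is legal exactly when
\begin{equation}\label{eq:legal}
\big(|p|_{(a,c]},\ |s|_{[a,c)}\big)\notin D.
\end{equation}

\begin{example}\label{ex:diagrams}
The following congruences have the form $\equiv_{K_D}$.
\begin{center}
\begin{tabular}{lll}
\toprule
Congruence & $K_D$ & Corners of $D$\\
\midrule
hypoplactic & $\{\varepsilon\}$ & $(1,0)$, $(0,1)$\\
sylvester & $\sL^*$ & $(0,1)$\\
Baxter & $\sL^*\cup\sR^*$ & $(1,1)$\\
$k$-twist & $\{w:|w|_{\sR}<k\}$ & $(0,k)$\\
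$k$-recoil & $\{w:|w|<k\}$ & $(l,r)$ with $l+r=k$\\
\bottomrule
\end{tabular}
\end{center}
Generic rectangulations correspond to $\sL^*\sR^*\cup\sR^*\sL^*$, which is not of the form $K_D$.
\end{example}

In rank $2$, every arc has the form $\sR^r\sL^l$. This gives the following at once.

\begin{lemma}\label{lem:rank2}
The monoid $M_2(K)$ depends only on $D=D(K)$. For words over $\A_2$:
\begin{enumerate}
\item if $(l,r)\in D$, then congruent words agree on the order of the $(l+1)$-th $2$ from the left and the $(r+1)$-th $1$ from the right, when these exist;
\item if $(|p|_2,|s|_1)\notin D$ and $f,g$ have the same content, then $pfs\equiv_K pgs$.
\end{enumerate}
\end{lemma}

\section{Embeddings}

We now ask when an arc monoid embeds into a direct power of a version of smaller rank. We describe a homomorphism $\varphi$ by choosing a word $\varphi(a)$ to represent the image of each letter $a$. It \emph{separates} two words if their images are not congruent.

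\subsection{Non-existence of embeddings}

It is shown in \cite{CMR23} that $\sylv_n$ and $\baxt_n$ do not embed into a single copy of a version of smaller rank. The following bounds the number of copies of rank $2$.

\begin{proposition}\label{prop:lower}
Let $D$ be a non-empty proper diagram and let $n\ge2$. If $M_n(D)$ embeds into $M_2(D)^k$, then $k\ge\binom n2$.
\end{proposition}

\begin{proof}
For each $i<j$ in $\A_n$, we give two incongruent words with the following property: if $\varphi\colon M_n(D)\to M_2(D)$ separates them, then $i$ and $j$ are the least and greatest letters with non-empty image. Different pairs $(i,j)$ then require different components of the embedding.

Choose $N\ge1$ with $(N,N)\notin D$ and, if $D$ is finite, with $(N,0),(0,N)\notin D$. Let $z$ be the product of the words $b^N$, for $b\in\A_n\setminus[i,j]$.

Suppose $D$ is finite. The words $z\,ij\,z$ and $z\,ji\,z$ are incongruent, as $(0,0)\in D$. If $\varphi$ separates them, then $\varphi(i)$ and $\varphi(j)$ are non-empty. Moreover $\varphi(z)$ is empty, since otherwise it would contain $N$ copies of $1$ or of $2$, and Lemma~\ref{lem:rank2}(2) would apply.

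Suppose next that $D$ contains $\N\times\{0\}$. By \eqref{eq:legal} and Lemma~\ref{lem:convex}, the words
\[
i^Nj^N\,ij\,j^Nz\qquad\text{and}\qquad i^Nj^N\,ji\,j^Nz
\]
are incongruent. Let $\varphi$ separate them. Then the words $\varphi(i)$ and $\varphi(j)$ do not commute, so they are non-empty and $\varphi(ij)$ contains both letters. Thus $\varphi(i^Nj^N)$ contains at least $N$ copies of $2$. By Lemma~\ref{lem:rank2}(2), $\varphi(j^Nz)$ contains fewer than $N$ copies of $1$, and hence none. So $1$ occurs in $\varphi(i)$, but not in $\varphi(j)$ or in $\varphi(b)$ for $b\notin[i,j]$. For such a letter $b$, \eqref{eq:legal} gives
\[
j^N\,ib\,j^N\equiv j^N\,bi\,j^N\quad\text{if }b>j,\qquad
i^N\,ib\,b^N\equiv i^N\,bi\,b^N\quad\text{if }b<i.
\]
In the images of the two sides, the numbers of $2$s after the last $1$ differ by $|\varphi(b)|$. These numbers are equal by Lemma~\ref{lem:rank2}(1), so $\varphi(b)$ is empty.

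In the remaining case, $D$ contains $\{0\}\times\N$. Reversing both the words and the order of the alphabet gives, in each finite rank, an anti-isomorphism onto the monoid of the transposed diagram. So this case follows from the previous one.
\end{proof}

For some languages, no number of factors is enough, whatever their rank.

\begin{theorem}\label{thm:noembedding}
Suppose that $K\ne\{\sL,\sR\}^*$ contains $\sL^*\sR^*$ or $\sR^*\sL^*$. For every $m$ there is an $n$ such that $M_n(K)$ embeds into no direct power of $M_m(K)$.
\end{theorem}

\begin{proof}
By Higman's lemma \cite{Hig52}, the complement of $K$ has finitely many minimal words in the subword order. Let $N$ be their greatest length. We use the following observation.
\begin{itemize}
\item[$(*)$] If $G$ contains $N$ letters strictly between $a$ and $c$, then $p\,ac\,s\equiv_K p\,ca\,s$ for some $p,s\in G^*$.
\end{itemize}
Indeed, we can place letters of $G$ in $p$ and $s$ so that the arc is one of the minimal words.

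Let $q=N2^m+1$ and $n=2q+2$, and put
\[
z_1=2\,3\cdots(q+1),\qquad z_2=(q+2)\cdots(2q+1).
\]
The swaps $(z_1\,1n\,z_2,\ z_1\,n1\,z_2)$ and $(z_2\,1n\,z_1,\ z_2\,n1\,z_1)$ have arcs $\sL^q\sR^q$ and $\sR^q\sL^q$. By Lemma~\ref{lem:convex}, at least one has incongruent sides. We show that no homomorphism $\varphi\colon M_n(K)\to M_m(K)$ separates either pair.

For $t=1,2$, there is a set $G_t$ of $N+1$ letters of $z_t$ whose images all contain exactly the same set $S_t\subseteq\A_m$ of letters. We claim that $S_2=\emptyset$ or $S_1\subseteq S_2$. Otherwise, choose $e\in S_2$ and $f\in S_1\setminus S_2$ with $|e-f|$ least. No letter of $S_1\cup S_2$ lies strictly between them. Take $a\in G_1$ and $c=\max G_2$. By $(*)$,
\[
\varphi(p)\varphi(a)\varphi(c)\varphi(s)\equiv_K\varphi(p)\varphi(c)\varphi(a)\varphi(s)
\]
for some $p,s\in G_2^*$. Here $f$ occurs only in $\varphi(a)$, and $e$ occurs in $\varphi(c)$. So the two sides differ in the number of $e$'s before the first $f$, and in the number of $e$'s after the last $f$. If $e<f$, a swap of an $e$ with the first $f$ has its arc in $\sR^*$. If $f<e$, a swap of an $e$ with the last $f$ has its arc in $\sL^*$. As $\sL^*\cup\sR^*\subseteq K$, one of the two numbers is preserved by all legal swaps. This contradiction proves the claim.

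Thus $S_t\subseteq S_1\cap S_2$ for some $t$. By $(*)$, there are $p,s\in G_t^*$ with
\[
\varphi(p)\,\varphi(1n)\,\varphi(s)\equiv_K\varphi(p)\,\varphi(n1)\,\varphi(s).
\]
A sorting sequence between these words acts only on the middle factor, and is legal by Lemma~\ref{lem:convex}. Replace the outer factors by $\varphi(z_1)$ and $\varphi(z_2)$, in either order. The old outer factors lie in $S_t^*$, and the new ones contain every letter of $S_t$ at least $N$ times. So, for each swap of the sequence, every exponent $d$ in \eqref{eq:arc} is replaced by one that is at least $\min(d,N)$. The arc keeps all its subwords of length at most $N$, and the swap remains legal. Hence $\varphi$ separates neither pair.
\end{proof}

The theorem applies to generic rectangulations, and to $K=\sL^*\sR^*$. In the latter case $M_2(K)=\baxt_2$, and Corollary~\ref{cor:diagram} will show that $M(K)$ has the same identities as $\baxt$.

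\subsection{Optimal embedding into a direct power of the monoid of rank 2}

For $i<j$, let $\varphi_{ij}\colon\A^*\to\A_2^*$ be the substitution of \cite{CMR22,CMR23}. It sends $i$ to $1$, $j$ to $2$, each letter strictly between them to $21$, and all other letters to $\varepsilon$. Thus each letter of $[i,j)$ contributes one $1$, and each letter of $(i,j]$ contributes one $2$.

\begin{lemma}\label{lem:phi}
Let $K=K_D$, let $n\ge2$ and let $u,v\in\A_n^*$. Then $u\equiv_K v$ if and only if $\varphi_{ij}(u)\equiv_K\varphi_{ij}(v)$ for all $1\le i<j\le n$.
\end{lemma}

\begin{proof}
Take a legal swap $(p\,ac\,s,\ p\,ca\,s)$ with $a<c$. If its sides have different images under $\varphi_{ij}$, then $i\le a<c\le j$, and $(ac,ca)$ is sent to $(12,21)$, $(121,211)$ or $(212,221)$. The image is then a swap with at least $|p|_{(a,c]}$ copies of $2$ on its left and at least $|s|_{[a,c)}$ copies of $1$ on its right. It is legal by \eqref{eq:legal}. This proves the forward implication.

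Conversely, suppose that all the images are congruent. The maps $\varphi_{i,i+1}$ show that $u$ and $v$ have the same content. By the forward implication and induction, it suffices to show that the first swap of a sorting sequence from $u$ to $v$ is legal. Let $w$ be its arc, and define the cut of $u$ and the sets $X,Y$ as in the proof of Lemma~\ref{lem:convex}.

Choose $\xi\in X$ and $\eta\in Y$ such that $\eta$ precedes $\xi$ in $v$, with values as close as possible. Let $Z$ be the set of occurrences with values strictly between those of $\xi$ and $\eta$. Put $l=|Z\cap X|$ and $r=|Z\cap Y|$, so that $l\le|w|_{\sL}$ and $r\le|w|_{\sR}$. By the choice of $\xi$ and $\eta$, in $v$ all of $Z\cap X$ precedes $\eta$ and all of $Z\cap Y$ follows $\xi$. Cut $v$ anywhere between $\eta$ and $\xi$. In both words, $Z\cap X$ is then to the left of the cut and $Z\cap Y$ is to the right.

Write $\{\xi,\eta\}=\{o_i,o_j\}$, where $o_i$ and $o_j$ are occurrences of letters $i<j$. The set $Z$ consists of the $i$'s after $o_i$, the $j$'s before $o_j$, and all occurrences of letters strictly between $i$ and $j$. In one of the two words, $o_j$ is to the left of the cut and $o_i$ is to the right. It follows that the $j$'s in $Z$ belong to $X$ and the $i$'s in $Z$ belong to $Y$. So this word has at least $l+1$ letters of $(i,j]$ to the left of the cut, and at least $r+1$ letters of $[i,j)$ to the right. In the other word, $o_i$ is on the left and $o_j$ is on the right, and these two numbers are exactly $l$ and $r$.

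Now apply $\varphi_{ij}$. In the first image, the $(l+1)$-th $2$ from the left precedes the $(r+1)$-th $1$ from the right. In the second image, it follows it. By Lemma~\ref{lem:rank2}(1), $(l,r)\notin D$. Hence $w\notin K_D$, as required.
\end{proof}

\begin{theorem}\label{thm:embedding}
The maps $\varphi_{ij}$ define an embedding of $M(K)$ into $\prod_{i<j}M_2(K)$ if and only if $K=K_D$ for some diagram $D$. If $D$ is non-empty and proper and $n\ge2$, then
\[
M_n(D)\text{ embeds into }M_2(D)^k\quad\Longleftrightarrow\quad k\ge\binom n2 .
\]
In particular, this holds for $\hypo_n$, $\sylv_n$, $\sylv^{\#}_n$ and $\baxt_n$.
\end{theorem}

\begin{proof}
Suppose the maps define an embedding. Given $w\in\{\sL,\sR\}^*$, put $n=|w|+2$, and take a swap of permutations of $\A_n$ that exchanges $1$ and $n$ and has arc $w$. Among the $\varphi_{ij}$, those with $i>1$ or $j<n$ send its sides to the same word. The others send it to a swap, whose arc is $\sR^{|w|_{\sR}}\sL^{|w|_{\sL}}$ if $j=n$ and contains this word as a subword if $j>n$. By Lemma~\ref{lem:convex}, $w\in K$ if and only if $(|w|_{\sL},|w|_{\sR})\in D(K)$. So $K=K_{D(K)}$. The other assertions follow from Lemma~\ref{lem:phi} and Proposition~\ref{prop:lower}.
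\end{proof}

\begin{corollary}
Let $D$ be non-empty and proper, and let $n\ge m\ge2$. If $M_n(D)$ embeds into $M_m(D)^k$, then $k\ge\binom n2/\binom m2$.
\end{corollary}

\begin{proof}
Compose with the embedding of each factor into $\binom m2$ copies of $M_2(D)$.
\end{proof}

For the languages covered by neither theorem of this section, we leave open whether other maps give an embedding. The next section does not depend on this.

\section{Identities and bases}

We return to an arbitrary swap monoid $M$, presented by a monotone set $\Rel$. Let $U$ be the set of pairs of types $((i,j),(i',j'))$ such that
\[
\big(a^ib^{i'}\,ab\,a^jb^{j'},\ a^ib^{i'}\,ba\,a^jb^{j'}\big)\in\Rel\quad\text{for all letters }a\ne b.
\]
We call $U$ the \emph{profile} of $M$. It is upward closed, and it is symmetric under exchanging the two types. Every symmetric upward closed set $U\subseteq\N^2\times\N^2$ is a profile: take for $\Rel$ all swaps whose exchanged occurrences have their pair of types in $U$.

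\subsection{Characterization of the identities satisfied by swap monoids}

\begin{lemma}\label{lem:substitute}
Let $(p\,xy\,s,\ p\,yx\,s)$ be a swap in which the exchanged occurrences of $x$ and $y$ have types $\tau$ and $\tau'$. Let $\sigma$ be a substitution and let $P,S$ be words. Then $P\sigma(pxys)S$ can be transformed into $P\sigma(pyxs)S$ by successively exchanging a letter $a$ of $\sigma(x)$ with an adjacent letter $b$ of $\sigma(y)$. Whenever $a\neq b$, these occurrences of $a$ and $b$ have types at least $\tau$ and $\tau'$, respectively.
\end{lemma}

\begin{proof}
Move the letters of $\sigma(y)$ across $\sigma(x)$ one at a time. Each copy of $\sigma(x)$ in $\sigma(p)$ or $\sigma(s)$ contains $a$, and each copy of $\sigma(y)$ contains $b$.
\end{proof}

\begin{theorem}\label{thm:identities}
Let $M$ be a swap monoid with profile $U$. For an identity $u\approx v$, the following are equivalent:
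\begin{enumerate}
\item it holds in $M$;
\item it holds in every submonoid of $M$ generated by two letters;
\item it is balanced, and the pair of types of each unstable pair lies in $U$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2). Assume (2). Sending one variable to a letter and the others to $\varepsilon$ shows that the identity is balanced. Take an unstable pair of occurrences of $x$ and $y$, with types $\tau$ and $\tau'$. For any letters $a\ne b$, send $x$ to $a$, $y$ to $b$, and the other variables to $\varepsilon$. The images of $u$ and $v$ are joined by a chain of swaps in $\Rel$. One of these swaps exchanges the two corresponding occurrences, which still have types $\tau$ and $\tau'$. It involves no letters other than $a$ and $b$. By monotonicity we may rearrange each of its two contexts, so $(\tau,\tau')\in U$. This proves (3).

Assume (3). A sorting sequence from $u$ to $v$ consists of swaps with types in $U$. By Lemma~\ref{lem:substitute} and monotonicity, any substitution turns each of them into a chain of swaps in $\Rel$. This proves (1).
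\end{proof}

So the variety generated by $M$ depends only on $U$, and determines $U$. We denote it by $\V_U$.

\begin{corollary}\label{cor:diagram}
Let $D=D(K)$. The monoids $M(K)$ and $M_n(K)$, for $n\ge2$, all generate the variety with profile
\[
U_D=\big\{((i,j),(i',j')):(i',j)\notin D\text{ and }(i,j')\notin D\big\}.
\]
Two arc monoids of rank at least $2$ have the same identities if and only if they have the same diagram. The monoid $M(K)$ satisfies a non-trivial identity if and only if $\sR^*\sL^*\not\subseteq K$.
\end{corollary}

\begin{proof}
The swap in the definition of the profile has arc $\sR^j\sL^{i'}$ if $a<b$, and arc $\sR^{j'}\sL^i$ if $a>b$. The last two assertions hold because $(\tau,\tau)\in U_D$ exactly when $\tau\notin D$.
\end{proof}

For $\sylv$, condition (3) says that no unstable pair involves the last occurrence of a variable. For $\baxt$, it says that none involves a first or a last occurrence. These are the characterizations of \cite{CMR23}, where they yield an algorithm with $\mathcal O(k^2\log k)$ bit operations for identities of length $k$. Below we count operations on integers of $\mathcal O(\log k)$ bits, on a random access machine, with the variables numbered consecutively.

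\begin{corollary}
For a fixed swap monoid, an identity of length $k$ can be checked with $\mathcal O(k)$ operations.
\end{corollary}

\begin{proof}
By Dickson's lemma, $U$ has finitely many minimal elements. If $N$ bounds their coordinates, then truncating coordinates at $N$ does not affect membership in $U$. Check that $u\approx v$ is balanced, and compute the truncated type of each occurrence and its position in $v$. Now scan $u$. For each of the $(N+1)^2$ truncated types $\tau$, store the greatest position in $v$ of an occurrence of that type read so far. On reading an occurrence of type $\tau'$, reject if its position in $v$ is smaller than the one stored for some $\tau$ with $(\tau,\tau')\notin U$. This tests condition (3).
\end{proof}

\subsection{Finite bases and the axiomatic rank of the varieties generated by swap monoids}

Let $\tau=(i,j)$ and $\tau'=(i',j')$. Let $\mathcal B(\tau,\tau')$ be the finite set of identities
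\begin{equation}\label{eq:basis}
f_1z_1\cdots f_cz_c\;xy\;t_1g_1\cdots t_dg_d\ \approx\ f_1z_1\cdots f_cz_c\;yx\;t_1g_1\cdots t_dg_d .
\end{equation}
Here $f_1\cdots f_c$ ranges over the rearrangements of $x^iy^{i'}$, and $g_1\cdots g_d$ over those of $x^jy^{j'}$. The $z_k$ and $t_k$ are distinct further variables.

\begin{theorem}\label{thm:basis}
Every swap monoid is finitely based. In particular, so is the quotient of $\A^*$ by any lattice congruence. A basis for $\V_U$ is the union of the sets $\mathcal B(\tau,\tau')$ over the minimal elements $(\tau,\tau')$ of $U$.
\end{theorem}

\begin{proof}
This union is finite by Dickson's lemma, and holds in $\V_U$ by Theorem~\ref{thm:identities}. By the same theorem and a sorting sequence, it suffices to derive each identity $p\,xy\,s\approx p\,yx\,s$ whose exchanged occurrences have types in $U$. Choose a minimal element $((i,j),(i',j'))$ of $U$ below this pair of types. Mark $i$ copies of $x$ and $i'$ copies of $y$ in $p$, and mark $j$ copies of $x$ and $j'$ copies of $y$ in $s$. The marked letters determine an identity \eqref{eq:basis}. Substitute the intervening factors for the $z_k$ and $t_k$, and multiply by the remaining prefix and suffix.
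\end{proof}

\begin{example}
For $\sylv$, the only minimal element is $((0,1),(0,1))$, and for $\baxt$ it is $((1,1),(1,1))$. Up to renaming variables, we recover the bases of \cite{CMR23}. For the $2$-twist monoid, we obtain the three identities
\[
xy\,t_1g_1t_2g_2t_3g_3t_4g_4\approx yx\,t_1g_1t_2g_2t_3g_3t_4g_4,
\]
where $g_1g_2g_3g_4$ is $xxyy$, $xyxy$ or $xyyx$.
\end{example}

\begin{corollary}
For any non-empty family of profiles $U_\lambda$,
\[
\textstyle\bigvee_\lambda\V_{U_\lambda}=\V_{\bigcap_\lambda U_\lambda}\qquad\text{and}\qquad\bigwedge_\lambda\V_{U_\lambda}=\V_{\bigcup_\lambda U_\lambda}.
\]
Hence the varieties generated by swap monoids form a distributive lattice, and all their joins and meets are finitely based.
\end{corollary}

\begin{proof}
The first equality follows from Theorem~\ref{thm:identities}, and the second from Theorem~\ref{thm:basis}.
\end{proof}

The lattices of \cite{AR23b} are sublattices of this one. Their generators are varieties of monoids from Example~\ref{ex:swap} or their duals, together with the variety defined by $\mathcal B((1,0),(0,1))$.

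The basis in Theorem~\ref{thm:basis} may use more variables than necessary, because some occurrences can be exchanged with every other variable. Call a type $\tau$, or an occurrence of that type, \emph{central} if $(\tau,0)\in U$. Let $\nu(n)$ be the number of non-central types of weight $n$. Let $\mu(n)$ be the number of minimal central types of weight $n$.

\begin{theorem}\label{thm:rank}
If $U\neq\emptyset$, then the axiomatic rank of $\V_U$ is the greatest of the following numbers:
\begin{enumerate}
\item $2$;
\item $\nu(|\tau|)+\mu(|\tau|)$, where $\tau$ is a minimal central type;
\item $\nu(|\tau|)+\nu(|\tau'|)$, where $(\tau,\tau')$ is minimal in $U$ and $\tau,\tau'\ne0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\rho$ be this greatest number. The rank is at least $2$, since balanced identities in one variable are trivial. If $0$ is central, then $\V_U$ is defined by $xy\approx yx$ and $\rho=2$. Assume from now on that $0$ is not central. Call an occurrence \emph{free} if its type is central but not minimal central.

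\emph{Upper bound.} Let $\Sigma$ be the set of identities of $\V_U$ with at most $\rho$ variables. We derive from $\Sigma$ the basis of Theorem~\ref{thm:basis}.

First let $\tau$ be a minimal central type, and let $W\approx W'$ be the only identity in $\mathcal B(\tau,0)$. We argue by induction on $|\tau|$. The type of a free occurrence of $x$ in $W$ lies above a minimal central type of smaller weight. By induction and the proof of Theorem~\ref{thm:basis}, $\Sigma$ allows us to exchange such an occurrence with any other adjacent variable.

There are $g=\nu(|\tau|)+\mu(|\tau|)$ non-free occurrences of $x$. Divide the occurrences of $x$ into $g$ consecutive groups, of sizes $k_1,\dots,k_g$, each containing one non-free occurrence. Write
\[
[w_0,\dots,w_g]=w_0x^{k_1}w_1x^{k_2}\cdots x^{k_g}w_g.
\]
Moving only free occurrences, we can bring both $W$ and $W'$ to this form, with $x$ occurring in none of the entries. Suppose the occurrence of type $\tau$ lies in the $e$-th group. Then the two resulting words differ only in the entries $w_{e-1}$ and $w_e$, and have the same product $w_{e-1}w_e$. If $e\ge2$, both are turned into the same word by the identity
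\[
[t_0,\dots,t_g]\approx[t_0,\dots,t_{e-2},\ \varepsilon,\ t_{e-1}t_e,\ t_{e+1},\dots,t_g],
\]
in which $t_0=t_g=\varepsilon$. It has $g$ variables, and it holds in $\V_U$ because all occurrences in the $e$-th group are central. If $e=1<g$, use the mirror image of this argument. If $g=1$, use $tx^{k_1}\approx x^{k_1}t$. This completes the induction. So $\Sigma$ allows us to exchange any central occurrence with any other adjacent variable.

Now let $(\tau,\tau')$ be minimal in $U$, with $\tau,\tau'\ne0$. By minimality, neither type is central. Take an identity \eqref{eq:basis} in $\mathcal B(\tau,\tau')$. Delete each $z_k$ for which $f_k$ is central, and each $t_k$ for which $g_k$ is central. The reduced identity has $\nu(|\tau|)+\nu(|\tau'|)$ variables, so it lies in $\Sigma$. On both sides of the original identity, move the $z_k$ to the left and the $t_k$ to the right across central occurrences, as far as possible. The result follows from the reduced identity by substitution and multiplication. Hence $\Sigma$ is a basis.

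\emph{Lower bound.} Let $(\tau,\tau')$ be minimal in $U$, with $\tau\ne0$, and take $W\approx W'$ in $\mathcal B(\tau,\tau')$. If $\tau'\neq0$, the \emph{barriers} are the non-central occurrences of $x$ and $y$. If $\tau'=0$, they are the non-free occurrences of $x$. The number $g$ of barriers is the number in (3) or (2), respectively. In $W$, each of the $g-1$ spaces between consecutive barriers contains a simple variable. The one exception, when $\tau'\ne0$, is the space inside the displayed factor $xy$ of \eqref{eq:basis}.

Suppose that $W\approx W'$ follows from identities of $\V_U$ with at most $k$ variables. Using sorting sequences, we may take these to be swaps with types in $U$. So each step of the derivation replaces a word $P\sigma(p\,\xi\eta\,s)S$ by $P\sigma(p\,\eta\xi\,s)S$, where $p\,\xi\eta\,s$ has at most $k$ variables. Break the steps into exchanges as in Lemma~\ref{lem:substitute}. Each exchange of distinct letters has its types in $U$.

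Consider the first exchange of a barrier with a barrier of the other letter or with a simple variable. It exists, because the unstable pair of $W\approx W'$ is of this kind. Until then, no simple variable enters or leaves a space. If $\tau'\ne0$, then no barrier is central, so this is the exchange of the displayed $x$ and $y$. If $\tau'=0$, it is the exchange of a barrier with a simple variable. That barrier is then central but not free, so it has a minimal central type, of weight $|\tau|$. In both cases, the pair of types of the exchange is minimal in $U$.

Look at the step containing this exchange. By symmetry, say that the exchanged $x$ comes from $\sigma(\xi)$. By Lemma~\ref{lem:substitute} and minimality, the exchanged occurrences of $\xi$ and $\eta$ have exactly the types of the exchange. Thus $\xi$ occurs $|\tau|+1\geq2$ times in $p\,\xi\eta\,s$, as often as $x$ occurs in $W$. So every $x$ in $P\sigma(p\,\xi\eta\,s)S$ lies in a copy of $\sigma(\xi)$. If $\tau'\ne0$, the same statements hold for $y$ and $\eta$.

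In this word, a simple variable between two barriers therefore lies in $\sigma(\zeta)$, for some variable $\zeta$ of $p\,\xi\eta\,s$, and $\zeta$ must be simple. Hence $\zeta\ne\xi$, and $\zeta\ne\eta$ if $\tau'\ne0$. So $\sigma(\zeta)$ contains no barrier, and different spaces give different variables $\zeta$. We obtain $k\ge2+(g-2)$ if $\tau'\ne0$, and $k\ge1+(g-1)$ if $\tau'=0$. In both cases, $k\geq g$.
\end{proof}

\begin{corollary}
Suppose that $D=D(K)$ is proper, and let $h$ be the greatest weight of a corner of $D$. Then the variety generated by $M(K)$ has axiomatic rank $2h+2$. In particular, the $k$-twist and $k$-recoil varieties have axiomatic rank $2k+2$.
\end{corollary}

\begin{proof}
The minimal elements of $U_D$ are those for which $(i',j)$ and $(i,j')$ are corners. They have total weight at most $2h$, so the rank is at most $2h+2$ by Theorem~\ref{thm:basis}. This settles the case $h=0$.

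Let $h\ge1$, so that $(0,0)\in D$, and let $\tau=(l,r)$ be a corner of weight $h$. If $(i,j)$ is central, then $(i,0),(0,j)\notin D$. As $\tau$ is a corner, $i\ge l$ and $j\ge r$. Also $(i,j)\ne\tau$, since $(i,0)$ lies strictly below $(i,j)$. So no type of weight $h$ is central, and $\nu(h)=h+1$. Now apply Theorem~\ref{thm:rank} to the minimal element $(\tau,\tau)$.
\end{proof}

For $\hypo$, $\sylv$ and $\baxt$, we have $h=1$, $1$ and $2$, which gives the ranks $4$, $4$ and $6$ of \cite{CMR22,CMR23}.

\subsection{A plactic-like monoid with no finite basis}

One might hope that compatibility with standardization and restriction is enough for a finite basis in infinite rank, without the lattice hypothesis. We end by showing that it is not.

A \emph{recoil} of a permutation of an interval is a letter $k$ that is preceded by $k+1$. Deleting a letter and standardizing does not increase the number of recoils. We use the following facts \cite{Lot02,Nov00}. The plactic and hypoplactic congruences are compatible with standardization and restriction, and the first is contained in the second. Two words are equal in $\hypo$ exactly when they have the same content and their standardizations have the same recoils.

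\begin{theorem}\label{thm:nfb}
For each $m\ge2$, there is a congruence on $\A^*$, compatible with standardization and restriction, whose quotient has the same identities as $\plac_m$. For $m=2$, this quotient is not finitely based.
\end{theorem}

\begin{proof}
Write $u\sim v$ if $u\equiv_{\hypo}v$, and $\std(u)|_J\equiv_{\plac}\std(v)|_J$ for every interval $J$ of values on which these restrictions have fewer than $m$ recoils. This is an equivalence relation. It is compatible with standardization by definition, and with restriction because an interval of letters corresponds to an interval of values.

Let $u\sim v$ and let $b$ be a letter. Then $\std(bu)$ and $\std(bv)$ arise from $\std(u)$ and $\std(v)$ by applying the same increasing relabelling and prefixing the same value. Take an interval of values on which they have fewer than $m$ recoils, and remove the new value if it is present. What remains corresponds to an interval on which $\std(u)$ and $\std(v)$ have fewer than $m$ recoils. Since $\equiv_{\plac}$ and $\equiv_{\hypo}$ are congruences, $bu\sim bv$. Similarly $ub\sim vb$, so $\sim$ is a congruence.

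The standardization of a word over $\A_m$ has fewer than $m$ recoils. So $\sim$ and $\equiv_{\plac}$ agree on $\A_m^*$, and $\plac_m$ is a submonoid of $\A^*/{\sim}$.

Conversely, let $u,v\in\A^*$ be the images, under a substitution, of the two sides of an identity of $\plac_m$. This identity holds in $\hypo_2$, so $u\equiv_{\hypo}v$ by Corollary~\ref{cor:diagram}. Let $J$ be an interval of values with fewer than $m$ recoils. Enlarge it to an interval $J'$ by including all occurrences of each letter that it meets. This adds no recoil, since occurrences of one letter appear in increasing order of value. The recoils thus split $J'$ into at most $m$ intervals. Each consists of all occurrences of certain letters, and appears in increasing order in both $\std(u)$ and $\std(v)$.

Let $\psi$ send the letters belonging to the $t$-th interval to $t$, and all other letters to $\varepsilon$. Up to a shift, $\std(\psi(u))$ and $\std(\psi(v))$ are $\std(u)|_{J'}$ and $\std(v)|_{J'}$. But $\psi(u)$ and $\psi(v)$ are the images of the sides of the identity under a substitution into $\A_m^*$, so they are equal in $\plac$. Standardizing and restricting gives $\std(u)|_J\equiv_{\plac}\std(v)|_J$. Hence $u\sim v$.

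The last assertion holds because $\plac_2$ has the same identities as the bicyclic monoid \cite{DJK18,JK21}, which is not finitely based \cite{Shn89}.
\end{proof}

\begin{thebibliography}{MPSSW09}

\bibitem[Air23]{Air23}
T.~Aird.
\newblock Semigroup identities and varieties of plactic monoids.
\newblock Preprint, 2023.

\bibitem[AR23a]{AR23a}
T.~Aird and D.~Ribeiro.
\newblock Plactic-like monoids arising from meets and joins of stalactic and taiga congruences.
\newblock arXiv:2309.10184.

\bibitem[AR23b]{AR23b}
T.~Aird and D.~Ribeiro.
\newblock Lattices of varieties of plactic-like monoids.
\newblock arXiv:2310.08682.

\bibitem[BB94]{BB94}
M.~K. Bennett and G.~Birkhoff.
\newblock Two families of Newman lattices.
\newblock {\em Algebra Universalis}, 32, 1994.

\bibitem[CJKM22]{CJKM22}
A.~J. Cain, M.~Johnson, M.~Kambites, and A.~Malheiro.
\newblock Representations and identities of plactic-like monoids.
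\newblock {\em J. Algebra}, 606, 2022. arXiv:2107.04492.

\bibitem[CMR22]{CMR22}
A.~J. Cain, A.~Malheiro, and D.~Ribeiro.
\newblock Identities and bases in the hypoplactic monoid.
\newblock {\em Comm. Algebra}, 50, 2022. arXiv:2010.06953.

\bibitem[CMR23]{CMR23}
A.~J. Cain, A.~Malheiro, and D.~Ribeiro.
\newblock Identities and bases in the sylvester and Baxter monoids.
\newblock {\em J. Algebraic Combin.}, 58, 2023. arXiv:2106.00733.

\bibitem[DJK18]{DJK18}
L.~Daviaud, M.~Johnson, and M.~Kambites.
\newblock Identities in upper triangular tropical matrix semigroups and the bicyclic monoid.
\newblock {\em J. Algebra}, 501:503--525, 2018.

\bibitem[Gir12]{Gir12}
S.~Giraudo.
\newblock Algebraic and combinatorial structures on pairs of twin binary trees.
\newblock {\em J. Algebra}, 360:115--157, 2012.

\bibitem[Hig52]{Hig52}
G.~Higman.
\newblock Ordering by divisibility in abstract algebras.
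\newblock {\em Proc. London Math. Soc. (3)}, 2:326--336, 1952.

\bibitem[HNT05]{HNT05}
F.~Hivert, J.-C. Novelli, and J.-Y. Thibon.
\newblock The algebra of binary search trees.
\newblock {\em Theoret. Comput. Sci.}, 339:129--165, 2005.

\bibitem[HZ21]{HZ21}
B.~B. Han and W.~T. Zhang.
\newblock Finite basis problems for stalactic, taiga, sylvester and Baxter monoids.
\newblock arXiv:2107.00892.

\bibitem[JK21]{JK21}
M.~Johnson and M.~Kambites.
\newblock Tropical representations and identities of plactic monoids.
\newblock {\em Trans. Amer. Math. Soc.}, 374:4423--4447, 2021.

\bibitem[Lot02]{Lot02}
M.~Lothaire.
\newblock {\em Algebraic Combinatorics on Words}, Chapter~5.
\newblock Cambridge University Press, 2002.

\bibitem[MPSSW09]{MPSSW09}
J.~Morton, L.~Pachter, A.~Shiu, B.~Sturmfels, and O.~Wienand.
\newblock Convex rank tests and semigraphoids.
\newblock {\em SIAM J. Discrete Math.}, 23, 2009.

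\bibitem[Nov00]{Nov00}
J.-C. Novelli.
\newblock On the hypoplactic monoid.
\newblock {\em Discrete Math.}, 217:315--336, 2000.

\bibitem[NRT11]{NRT11}
J.-C. Novelli, C.~Reutenauer, and J.-Y. Thibon.
\newblock Generalized descent patterns in permutations and associated Hopf algebras.
\newblock {\em European J. Combin.}, 32, 2011.

\bibitem[Pil18]{Pil18}
V.~Pilaud.
\newblock Brick polytopes, lattice quotients, and Hopf algebras.
\newblock {\em J. Combin. Theory Ser. A}, 155, 2018. arXiv:1505.07665.

\bibitem[Pri13]{Pri13}
J.-B. Priez.
\newblock Lattice of combinatorial Hopf algebras: binary trees with multiplicities.
\newblock In {\em FPSAC 2013}, DMTCS Proceedings, pages 1137--1148, 2013.

\bibitem[Rea05]{Rea05}
N.~Reading.
\newblock Lattice congruences, fans and Hopf algebras.
\newblock {\em J. Combin. Theory Ser. A}, 110:237--273, 2005.

\bibitem[Rea12]{Rea12}
N.~Reading.
\newblock Generic rectangulations.
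\newblock {\em European J. Combin.}, 33, 2012.

\bibitem[Rea15]{Rea15}
N.~Reading.
\newblock Noncrossing arc diagrams and canonical join representations.
\newblock {\em SIAM J. Discrete Math.}, 29, 2015.

\bibitem[Sap15]{Sap15}
O.~Sapir.
\newblock Finitely based monoids.
\newblock {\em Semigroup Forum}, 90, 2015. arXiv:1402.5136.

\bibitem[Shn89]{Shn89}
L.~M. Shneerson.
\newblock On the axiomatic rank of varieties generated by a semigroup or monoid with one defining relation.
\newblock {\em Semigroup Forum}, 39:17--38, 1989.

\bibitem[Vol01]{Vol01}
M.~V. Volkov.
\newblock The finite basis problem for finite semigroups.
\newblock {\em Sci. Math. Jpn.}, 53:171--199, 2001.

\end{thebibliography}

\end{document}
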